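# Reptile trapezoids: the isosceles case and the case of general angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all isosceles trapezoids that are reptiles. We also determine all reptile trapezoids whose angles avoid seven explicit linear relations. Apart from parallelograms, only five reptile trapezoids were on record. We show that there are infinitely many, and we disprove two conjectures of Heo.

## 1. Introduction

A polygon $T$ is a *reptile* if, for some $\lambda>1$, the enlarged copy $\lambda T$ can be tiled by congruent copies of $T$. Reflections are allowed. Iterating such a tiling gives tilings with arbitrarily large $\lambda$. The problem of characterizing reptile polygons goes back to Langford [6]; see also Golomb [2].

### Previous results

Triangles and parallelograms are reptiles. By work of Betke (see [5]), Osburg [7] and Laczkovich [5], every other convex reptile is a trapezoid. In this paper a *trapezoid* is never a parallelogram.

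The strongest results on trapezoids that I know are due to Heo [4]. He proved the following.

- The bases of a reptile trapezoid are rational linear combinations of its legs.
- If the base angle of an isosceles reptile trapezoid is a rational multiple of $\pi$, then it is $\pi/3$.
- At most six right trapezoids whose angles are rational multiples of $\pi$ are reptiles.

He lists four known examples, three from [6] and one from Sallows [9], and adds a fifth. He conjectures that in every reptile trapezoid the shorter base is at most the longer leg [4, Conjecture 3.8], and that all angles are rational multiples of $\pi$ [4, Conjecture 3.9].

### New results

Let $T(a,b;c,d)$ be the trapezoid with bases $a<b$ and legs $c,d$. It exists when $c,d,b-a$ satisfy the strict triangle inequalities.

**Theorem 1.** *An isosceles trapezoid is a reptile if and only if it is similar to one of the following:*

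1. *$T(p,q;q-p,q-p)$, where $0<p<q$ are coprime integers and $p+q$ is odd (the base angle is $\pi/3$);*
2. *$T(1,3;c,c)$, where $c\in\{2,6,10,\dots\}$.*

Together with [5], this completes the classification of cyclic quadrilaterals that are reptiles.

Let $\mathcal F$ be the family of trapezoids similar to some $T(1,3;c,d)$, where $c\in\{2,6,10,\dots\}$ and $d$ is a rational number whose reduced numerator is not divisible by 4. For any trapezoid, let $\varphi\le\psi$ be the non-obtuse angles that the two legs make with the direction of the bases.

**Theorem 2.** *Suppose that $T$ is not isosceles and satisfies none of the seven relations*
$$\psi=\tfrac{\pi}{2},\quad \psi=2\varphi,\quad 3\psi=\pi+\varphi,\quad i\varphi+(3-i)\psi=\pi\ \ (i=0,1,2,3).\tag{E}$$
*Then $T$ is a reptile if and only if $T\in\mathcal F$.*

**Theorem 3.** *Every member of $\mathcal F$ is a reptile. So is $T(1,2;1,d)$ for every rational $d\in(0,2)$ whose reduced numerator is not divisible by 3.*

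Both of the conjectures above are therefore false. The trapezoid $T(p,p+1;1,1)$ is a reptile for every positive integer $p$. The reptile $T(1,3;2,3)$ has an angle with cosine $3/4$, and this angle is not a rational multiple of $\pi$. Section 6 includes an explicit tiling for it with 49 tiles.

I do not classify the non-isosceles trapezoids that satisfy a relation in (E). The second family in Theorem 3 shows that further reptiles occur there.

### Method and credit

The starting point is the *hypotenuse graph* of Rao, Ren and Wang [8], introduced for tilings of a square by right trapezoids. They direct each slanted side from one of its angles to the supplementary one. They then show that the resulting graph is Eulerian, by combining a one-sided inequality at each vertex with a global count.

We apply this idea to both legs of an arbitrary trapezoid. The Eulerian property lets us label the edges of a tiling by integers. We then evaluate boundary words, in the manner of Conway–Lagarias [1] and Thurston [10], on rotations of the hyperbolic or Euclidean plane.

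Two remarks on attribution are needed.

- I recall tilings of equilateral triangles by particular straight polyiamonds in the recreational literature, associated with K. Scherer and M. Reid. I claim no priority for such individual instances of Theorem 1(1).
- The text of [4] once lists an isosceles example with legs 1 and shorter base $3/2$. I read $3/2$ as the longer base, which gives $T(1,3;2,2)$. The literal reading would contradict Heo's own Conjecture 3.8.

### Notation

Throughout, $T=T(a,b;c,d)$ and
$$L=a+b,\qquad e=b-a.$$
We place $T$ with its longer base at the bottom and the leg $c$ on the left. The lower left and lower right angles are $\alpha$ and $\beta$, so $\alpha+\beta<\pi$.

The *vertices* of a tiling are the corners of its tiles. They cut the sides of the tiles into *edges*.

## 2. Balanced tilings

Assume that $T$ has no right angle, and consider a tiling of $\lambda T$. At each vertex, list the angles of the tile corners there. At a corner of $\lambda T$ with angle $\theta$, add a fictitious angle $\pi-\theta$. Every list then has sum $\pi$ or $2\pi$.

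Call the tiling *balanced* if every list contains each angle $\theta$ as often as $\pi-\theta$. This is the Eulerian condition of [8], imposed for each kind of leg.

**Lemma 1.** *If $T$ satisfies the hypothesis of Theorem 2, or is isosceles with $\alpha\ne\pi/3$, then every tiling of $\lambda T$ is balanced.*

*Proof.* For a given list, put
$$p=\#\varphi-\#(\pi-\varphi),\qquad q=\#\psi-\#(\pi-\psi).$$
In the isosceles case put $q=0$ instead. Both $p$ and $q$ sum to zero over all vertices. It therefore suffices to prove that $(p,q)\neq(0,0)$ implies $3p+q>0$.

Adding the pair $\varphi,\pi-\varphi$ if necessary, assume that the list has sum $2\pi$. If it contains $r$ obtuse angles, then
$$p\varphi+q\psi=(2-r)\pi,\qquad \max(-p,0)+\max(-q,0)\le r\le3 .$$
The claim is clear when $p,q\ge0$. There are three other cases.

*Case $p,q\le0$.* Then $r=3$ and $|p|\varphi+|q|\psi=\pi$. The angles are acute, so $|p|+|q|=3$. This is excluded by hypothesis.

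*Case $p>0>q$.* Then $3p+q\ge0$. Equality forces $(p,q,r)=(1,-3,3)$, hence $3\psi=\pi+\varphi$, which is excluded.

*Case $p<0<q$.* Here $\varphi<\psi<\pi/2$.

- If $p=-3$, then $r=3$. This contradicts $q\psi-3\varphi>-\pi$.
- If $p=-2$, then $q\psi-2\varphi>-\pi$ forces $r=2$. Thus $q\psi=2\varphi$, so $\psi=2\varphi$, which is excluded.
- If $p=-1$, then $q\psi-\varphi>0$ forces $r=1$ and $q\psi=\pi+\varphi$. Thus $q\ge3$, and $q=3$ is excluded. Hence $3p+q>0$. ∎

For $k\in\mathbb Z$ define $\theta_k$ and $\ell_k$ by $\theta_0=0$ and
$$(\theta_{k+1}-\theta_k,\ \ell_k)=\begin{cases}(\alpha,c)&k\text{ even},\\(\beta,d)&k\text{ odd}.\end{cases}$$
Put $f_k=(\cos\theta_k,\sin\theta_k)$, and define the word
$$W_k(s)=X_k(sb)\,X_{k-1}(-s\ell_{k-1})\,X_k(-sa)\,X_{k+1}(-s\ell_k).$$

**Lemma 2.** *The edges of a balanced tiling of $\lambda T$ can be labelled by integers so that an edge labelled $k$ is parallel to $f_k$, and the following holds. Let $X_k(t)$ denote a displacement $tf_k$ along edges labelled $k$. Then the counterclockwise boundary of each tile reads $W_k(1)$ or $W_k(-1)$ for some $k$, and that of $\lambda T$ reads $W_0(\lambda)$.*

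*Proof.* Suppose first that $T$ is not isosceles. We begin with labels in $\mathbb Z^2$. Passing counterclockwise around a vertex, across a tile corner of angle
$$\alpha,\quad\pi-\alpha,\quad\beta,\quad\pi-\beta,$$
is to change the label by $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$ respectively. Passing across a flat angle of a tile leaves the label unchanged.

These increments sum to zero around each tile. By balance, they also sum to zero around each interior vertex. Since $\lambda T$ is a disc, such labels exist.

Give one bottom edge the label $(0,0)$. By balance at the boundary vertices, both bases of $\lambda T$ have label $(0,0)$, its left leg has label $(1,0)$, and its right leg has label $(0,-1)$. An edge labelled $(i,j)$ has direction $i\alpha+j\beta$ modulo $\pi$.

Call $i-j$ the *height* of such an edge. Consider a tile whose bases have label $w$. Its legs $c,d$ have labels $w+(1,0)$, $w-(0,1)$ if the tile is directly congruent to $T$. They have labels $w-(1,0)$, $w+(0,1)$ if it is reflected. Thus each tile has two consecutive heights, and both occur at each of its corners.

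We claim that all heights are 0 or 1. Let $U$ be the union of the tiles having a height at least 2, and suppose that $U\neq\emptyset$. All edges of $\partial U$ have height 1. Balance leaves three kinds of vertex.

- A corner of $\lambda T$ belongs to a single tile, and that tile is not in $U$.
- Any other vertex with angle sum $\pi$ has two tile corners. They are supplementary and have the same two heights, so $\partial U$ cannot turn or branch there.
- A vertex with angle sum $2\pi$ has four corners. The heights of its four edges form a closed walk with steps $\pm1$. If the vertex lies on $\partial U$, this walk is $1,2,1,0$.

Consequently $\partial U$ is a disjoint union of simple closed polygons. Where it turns, $U$ contains two adjacent corners. In counterclockwise order they are $(\alpha,\beta)$ or $(\pi-\beta,\pi-\alpha)$.

These two kinds of turn have opposite exterior angles, $\pm(\pi-\alpha-\beta)$. They also change the label by opposite amounts, $\pm(1,1)$. The label returns to its initial value around a component of $\partial U$, so the two kinds occur equally often. The total turning of that component is then zero, which is impossible for a simple closed polygon.

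Negative heights are excluded in the same way, with the pairs $(\beta,\alpha)$ and $(\pi-\alpha,\pi-\beta)$. This proves the claim.

Now replace $(i,j)$ by $k=i+j$. Since $i-j\in\{0,1\}$, we have $i\alpha+j\beta=\theta_k$. Direct tiles have even base labels and reflected tiles have odd ones. The stated boundary words follow.

If $T$ is isosceles, use integer labels from the start, with increment $1$ across $\alpha$ and $-1$ across $\pi-\alpha$. No height argument is needed. ∎

## 3. Two tools

### Boundary words

We use the following principle [1, 10]. Assign elements of a group to the directed edges of a tiling, with reversed edges receiving inverse elements. *If the counterclockwise product around every tile is central, then the product around the whole region is the product of these central elements.* Indeed, the boundary loop is a product of conjugates of the tile loops, each used once.

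Here is a first application, a version of the Hadwiger–Glur invariants [3]. In Lemma 2, let $m_k$ be the number of tiles with word $W_k(1)$ minus the number with word $W_k(-1)$. Then
$$m_0=\lambda,\qquad m_k=0\quad(k\ne0).\tag{1}$$
To see this, put $\mu_0=m_0-\lambda$ and $\mu_k=m_k$ for $k\neq0$. Use the group $\mathbb R$, with $X_j(t)=t$ for one index $j$ and all other $X_k$ zero. This gives
$$e\mu_j=\ell_j\mu_{j+1}+\ell_{j-1}\mu_{j-1}.$$
If $k$ were the largest index with $\mu_k\ne0$, this equation would fail for $j=k+1$.

We also record a simple observation. Let the $X_k$ be homomorphisms from $\mathbb R$ to a group. Homomorphisms are not assumed to be continuous. Then
$$X_k(L)=1\text{ and }W_k(1)\text{ central}\quad\Longrightarrow\quad W_k(-1)=W_k(1)^{-1}.\tag{2}$$
This holds because the two words then have the forms $xgxh$ and $x^{-1}g^{-1}x^{-1}h^{-1}$.

### Rotations that record area

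The following standard construction is included for completeness.

**Lemma 3.** *Let $\Pi$ be the Euclidean or hyperbolic plane. Its group of orientation-preserving isometries has a central extension $\widehat G$ by $\mathbb R$, and the rotations $R_P(\theta)$ have lifts $\widehat R_P(\theta)$, with the following properties.*

*(a) The map $\theta\mapsto\widehat R_P(\theta)$ is a homomorphism on $\mathbb R/2\pi\mathbb Z$. Conjugation by a lift of $g$ takes $\widehat R_P(\theta)$ to $\widehat R_{gP}(\theta)$.*

*(b) For every triangle $PQR$ there are rotations $\rho_P,\rho_Q,\rho_R$ about its vertices, through plus or minus twice its angles, such that $\widehat\rho_P\widehat\rho_Q\widehat\rho_R$ is a nonzero element of the central subgroup $\mathbb R$.*

*(c) For four fixed centres, the elements of $\mathbb R$ that are products of four lifted rotations about these centres form a bounded set.*

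*Proof.* Fix a point $o$. An element of $\widehat G$ is a pair $(g,\gamma)$, where $\gamma$ is a piecewise geodesic path from $o$ to $go$. Two such paths are identified if they enclose signed area zero. The product is
$$(g,\gamma)(h,\delta)=(gh,\gamma\cdot g\delta).$$
The pairs with $g=1$ form a central subgroup, which signed area identifies with $\mathbb R$.

For a rotation $g$ about $P$, choose a path $\sigma$ from $o$ to $P$ and put $\widehat g=(g,\sigma\cdot g\bar\sigma)$, where the bar denotes reversal. A change of $\sigma$ adds two opposite areas, so $\widehat g$ is well defined. Part (a) follows directly from this formula.

Part (c) holds because the loops involved have bounded length, and hence bounded signed area.

For (b), we may assume by (a) that $P=o$. Write $r_{PQ}$ for the reflection in the line $PQ$, and set
$$\rho_P=r_{PR}r_{PQ},\qquad \rho_Q=r_{PQ}r_{QR},\qquad \rho_R=r_{QR}r_{PR}.$$
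Their product is 1. The product of their lifts is represented by the loop $PQ'P'R$, where $Q'=r_{PR}Q$ and $P'=r_{Q'R}P$. This loop has signed area $\pm2\,\mathrm{area}(PQR)\ne0$. ∎

## 4. The obstruction for balanced tilings

**Proposition 4.** *If $\lambda T$ has a balanced tiling for arbitrarily large $\lambda$, then $T\in\mathcal F$.*

### Step 1: $e\in\mathbb ZL+\mathbb Zc$ and $e\in\mathbb ZL+\mathbb Zd$

By symmetry it suffices to prove the first assertion. Suppose that it fails. Characters separate the points of an abelian group, so there is an additive map $\chi:\mathbb R\to\mathbb R/\mathbb Z$ with
$$\chi(L)=\chi(c)=0,\qquad\chi(e)\ne0.$$
We construct homomorphisms $X_k:\mathbb R\to\mathrm{Isom}^+(\mathbb H^2)$ with $W_k(\pm1)=1$ for all $k$.

We use the following *extension rule*. Suppose that $X_j$ and $X_{j+1}$ are given and $X_j(\ell_j)=1$. Define real numbers by
$$s_j=0,\qquad s_{j+1}=1,\qquad \ell_ks_{k+1}=es_k-\ell_{k-1}s_{k-1}.$$
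Put $X_k(t)=X_{j+1}(s_kt)$ for $k>j+1$. Then $W_k(\pm1)=1$ for all $k>j$. The symmetric rule extends $X_j,X_{j-1}$ to the left when $X_j(\ell_{j-1})=1$.

Choose points $P,Q\in\mathbb H^2$ and set
$$X_0(t)=R_P(2\pi\chi(t)),\qquad X_{-1}(t)=\begin{cases}R_Q(2\pi\chi(t))&\text{if }\chi(d)\ne0,\\ R_Q(\pi t/d)&\text{if }\chi(d)=0.\end{cases}$$
Since $2b=L+e$, the isometry $g=X_0(b)X_{-1}(-d)X_0(b)$ is conjugate to $X_0(e)X_{-1}(-d)$. The latter is a product of two nontrivial rotations through fixed angles. It is a hyperbolic translation when $P$ and $Q$ are far enough apart, and we choose them so.

Let $X_1$ be the one-parameter group of translations with $X_1(c)=g$. Then $W_0(1)=1$, and $W_0(-1)=1$ by (2). Since $X_0(c)=1$, the extension rule handles all $k>0$.

If $\chi(d)=0$, the rule also handles all $k<0$. Otherwise, choose $X_{-2}$ so that $W_{-1}(1)=1$. This is possible because every element of $\mathrm{Isom}^+(\mathbb H^2)$ lies in a one-parameter subgroup. Then $W_{-1}(-1)=1$ by (2). Since $X_{-1}(c)=1$, the rule handles all $k<-1$.

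The boundary principle now gives $W_0(\lambda)=1$. Thus $X_1(\lambda c)$ is a product of rotations about $P$, $Q$ and $P$, so it moves $P$ by at most $2\,\mathrm{dist}(P,Q)$. But its translation length tends to infinity with $\lambda$. This is a contradiction.

### Step 2: choosing a character

Let $\|x\|$ be the distance from $x$ to the nearest integer. Suppose that $T\notin\mathcal F$. We show that there is an additive map $\chi:\mathbb R/L\mathbb Z\to\mathbb R/\mathbb Z$ with
$$\chi(e)\ne0,\qquad \|\chi(c)\|+\|\chi(d)\|+\|\chi(e)\|\le1.\tag{3}$$

If $e/L$ is irrational, take a $\mathbb Q$-linear map $\mathbb R\to\mathbb R$ that vanishes at $L$ but not at $e$. A sufficiently small multiple of it, reduced modulo 1, satisfies (3).

Otherwise $e$ has finite order $n\ge2$ in $\mathbb R/L\mathbb Z$. By Step 1, $e$ is a multiple of both $c$ and $d$ in this group. Hence $H=\langle c,d\rangle$ is finite.

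Consider the characters of $H$ with $\chi(e)=1/n$. Each extends to $\mathbb R/L\mathbb Z$, because $\mathbb R/\mathbb Z$ is divisible. For $t\in H\setminus\langle e\rangle$, the average of $\cos2\pi\chi(t)$ over these characters is zero, by orthogonality. Up to interchanging the legs, there are three cases.

*Case $c,d\notin\langle e\rangle$.* One of these characters has $\cos2\pi\chi(c)+\cos2\pi\chi(d)\ge0$. Equivalently, $\|\chi(c)\|+\|\chi(d)\|\le1/2$. This gives (3).

*Case $c\in\langle e\rangle$ and $n\ge3$.* Then $\langle c\rangle=\langle e\rangle$. So $\chi(c)$ has order $n$, and
$$\|\chi(c)\|\le\frac12-\frac1{2n}.$$
The same bound holds for $d$ if $d\in\langle e\rangle$. If $d\notin\langle e\rangle$, choose $\chi$ with $\|\chi(d)\|\le1/4$. In both situations (3) holds.

*Case $c\in\langle e\rangle$ and $n=2$.* Then $e=L/2$, so we may scale to $a=1$, $b=3$. Now $c\equiv2\pmod 4$, and $d$ has finite even order in $\mathbb R/4\mathbb Z$. This says that $T\in\mathcal F$, contrary to our assumption.

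### Step 3: the area contradiction

Take $\chi$ as in (3). By Step 1, $\chi(c)$ and $\chi(d)$ are also nonzero. Hence there is a Euclidean or hyperbolic triangle $PQR$ with angles
$$\pi\|\chi(e)\|,\qquad\pi\|\chi(d)\|,\qquad\pi\|\chi(c)\|.$$
Let $Y_0(t)$, $Y'(t)$, $Y_1(t)$ be the rotations about $P$, $Q$, $R$ through $\pm2\pi\chi(t)$. Choose the three signs so that, in the notation of Lemma 3(b),
$$Y_0(e)=\rho_P,\qquad Y'(-d)=\rho_Q,\qquad Y_1(-c)=\rho_R.$$
Put $Y_{-1}(t)=Y_0(b)Y'(t)Y_0(-b)$. Evaluated on the $Y_k$, the word $W_0(1)$ equals $\rho_P\rho_Q\rho_R=1$.

There is an isometric involution $\sigma$ that interchanges $Y_0$ and $Y_1$ by conjugation. If their signs agree, take the half-turn exchanging their centres. Otherwise take the reflection exchanging their centres. Similarly, an involution $\tau$ interchanges $Y_0$ and $Y_{-1}$.

The infinite dihedral group acts on the plane through $\sigma$ and $\tau$. It acts simply transitively on $\mathbb Z$ through $k\mapsto1-k$ and $k\mapsto-1-k$. The latter action preserves the length $\ell_k$ attached to each pair $\{k,k+1\}$.

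Define $Y_{w(0)}=wY_0w^{-1}$ for all $w$ in this group. Then $Y_{w(k)}=wY_kw^{-1}$ for all $k$. Since $Y_k(-a)=Y_k(b)$, conjugating $W_0(1)$ by $w$ gives $W_{w(0)}(1)$ up to a cyclic permutation. Therefore $W_k(1)=1$ on the $Y$'s for every $k$.

Now let $X_k(t)\in\widehat G$ be the lift of the rotation $Y_k(t)$. Then every $W_k(1)$ is central. By Lemma 3(a) and (b),
$$W_0(1)=\widehat\rho_P\widehat\rho_Q\widehat\rho_R=:\zeta$$
is a nonzero element of $\mathbb R$. The boundary principle, together with (1) and (2), gives $W_0(\lambda)=\zeta^\lambda$. For large $\lambda$ this contradicts Lemma 3(c). Proposition 4 is proved. ∎

## 5. The obstruction at $\pi/3$

When $\alpha=\beta=\pi/3$, tilings need not be balanced. Here $c=d=b-a$.

**Proposition 5.** *Let $\alpha=\beta=\pi/3$. Suppose that $a/b$ is irrational, or that $a,b$ are coprime odd integers with $a+b\ge6$. Then $T$ is not a reptile.*

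*Proof.* Put $\Lambda=\mathbb Za+\mathbb Zb$. Let $n=3$ in the first case and $n=(a+b)/2$ in the second. In both cases there is a homomorphism $\nu:\Lambda\to\mathbb Z/2n\mathbb Z$ with
$$\nu(b)=1,\qquad\nu(a)=-1,\qquad\nu(c)=2.$$

In a tiling of $\lambda T$, every edge is parallel to one of the unit vectors $g_0,g_1,g_2$ with directions $0,2\pi/3,4\pi/3$. This follows by passing from tile to adjacent tile.

Moreover, every edge length lies in $\Lambda$. Consider a maximal segment in the union of the tile boundaries. On each side on which there are tiles, it is partitioned into whole tile sides. So the distance from an endpoint to any vertex on the segment is a sum of side lengths.

Since $n\ge3$, there is a Euclidean or hyperbolic triangle with three angles $\pi/n$. Lemma 3 gives $A,B,C\in\widehat G$ with
$$A^n=B^n=C^n=1,\qquad ABC=\zeta,$$
where $\zeta$ is central of infinite order.

Work in $(\widehat G\times\widehat G)\rtimes\langle s\rangle$, where the involution $s$ exchanges the two factors. Put
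$$x=(1,A)s,\qquad y=(A^{-1},AB)s,\qquad z=(C,1)s.$$
Then
$$x^2=(A,A),\qquad y^2=(B,ABA^{-1}),\qquad z^2=(C,C),$$
so $x^{2n}=y^{2n}=z^{2n}=1$. Direct multiplication gives
$$xy^2x=(AB,AB),\qquad yz^2y=(\zeta A^{-1},\zeta A^{-1}),\qquad zx^2z=(CA,AC).$$
Consequently
$$xy^2xz^2=yz^2yx^2=zx^2zy^2=(\zeta,\zeta)=:\omega.\tag{4}$$
The element $\omega$ is central of infinite order.

Assign $x^{\nu(t)},y^{\nu(t)},z^{\nu(t)}$ to the displacements $tg_0,tg_1,tg_2$. The boundary of $T$ is $bg_0,\,cg_1,\,-ag_0,\,cg_2$. By (4), the three orientations of $T$ obtained by rotating through multiples of $2\pi/3$ have value $\omega$. Their half-turns have value $\omega^{-1}$. Since $T$ is symmetric, these six orientations are the only ones.

Let $N_+$ and $N_-$ count the two kinds of tile. Assigning the real number $t$ to each displacement $tg_i$ gives $3c(N_+-N_-)=3c\lambda$. Hence the boundary of $\lambda T$ has value $\omega^\lambda$.

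That value also has the form $x^iy^jx^kz^l$, and there are only finitely many such elements. So only finitely many $\lambda$ are possible. ∎

## 6. Constructions

### 6.1. An example

Two copies of $T$ form a parallelogram with sides $L,c$ and angle $\alpha$. They also form one with sides $L,d$ and angle $\beta$. Either parallelogram can be placed with either of its sides horizontal.

Take $T=T(1,3;2,3)$. Divide $7T$ into seven rows, each as high as $T$, numbered from the bottom. Their lower edges have lengths $21,19,\dots,9$.

Starting at the left leg, place side by side three parallelograms parallel to that leg, each of horizontal width 2. They occupy rows 1–6, 2–5 and 3–4. Their slanted sides have lengths 12, 8 and 4, so together they can be filled by 12 tiles.

Along the right leg, place a parallelogram of horizontal width 6 in rows 4–7. Its slanted side has length 12, so it too can be filled by 12 tiles.

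What remains of the rows are trapezoids with lower edges $19,15,11,3,3,3,3$. They are filled by $9,7,5,1,1,1,1$ tiles. This is a tiling of $7T$ by 49 tiles.

### 6.2. A calculus of paths

Let $u$ and $v$ be the upward vectors along the left and right legs of $T$. Let $X^t$ be the horizontal step $(t,0)$. A word in $u$, $v$ and the $X^t$ describes a path from the origin, with one slanted step in each row that it crosses.

Write $W\to W'$ if both of the following hold.

- The endpoints of the two paths differ by a horizontal multiple of $L$.
- The slanted steps can be moved horizontally, independently and by multiples of $L$, so that each step of $W$ lies weakly to the left of the step of $W'$ in the same row, and the union of the regions between corresponding steps can be tiled by $T$.

Any row can be lengthened by $L$ at either end by adding two tiles. It follows that $\to$ is transitive: place the second region far to the right of the first, and fill the gaps row by row. The relation is also reflexive and compatible with concatenation.

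Write $W\approx W'$ if $W\to W'$ and $W'\to W$. Words modulo $\approx$ form a monoid, in which $X^sX^t\approx X^{s+t}$ and $X^L\approx1$. We need three facts.

**(C1)** $v\approx X^auX^a$.

Indeed, a single tile gives $u\to X^bvX^{-a}$, and its half-turn gives $v\to X^auX^{-b}$.

**(C2)** *If $n$ is a positive integer with $nc\in L\mathbb Z$, then $u^n$ commutes with $X^t$ for every $t\in\mathbb Zc+\mathbb ZL$. The same holds with $v,d$ in place of $u,c$.*

The parallelogram spanned by $(c,0)$ and $nu$ can be tiled, so $u^n\to X^cu^nX^{-c}$. Repeating this shift $n$ times returns to $u^n$. Hence the arrow is reversible.

**(C3)** *If $u^M\to X^yv^MX^{y'}$, then every trapezoid with legs $Mu$ and $Mv$ whose lower edge is sufficiently long and congruent to $y$ modulo $L$ can be tiled.*

This follows by lengthening the rows at both ends.

### 6.3. The family $\mathcal F$

Let $a=1$, $b=3$ and $c\equiv2\pmod4$. Let $n$ be the order of $d$ in $\mathbb R/4\mathbb Z$, which is even. Put $X=X^1$ and $J=X^2$, so that $J^2\approx1$.

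By (C2), both $u^2$ and $v^n$ commute with $J$. By (C1), $X^{-1}vX\approx uJ$. Thus $(uJ)^n$ commutes with $J$, which means that $(uJ)^n\approx(Ju)^n$. Therefore
$$X^{-1}v^{2n}X\approx(uJ)^n(Ju)^n\approx u^{2n}.$$
In the last step we repeatedly replace the middle factor $uJJu$ by $u^2$, which commutes with both $u$ and $J$.

Take $\lambda=2nk+1$ with $k$ large. Cut $\lambda T$ into $k$ layers of $2n$ rows and one top row. All these pieces have lower edges that are congruent to 3 modulo 4 and longer than $\lambda$. The layers can be tiled by (C3), and the top row is a single row of tiles. Hence every member of $\mathcal F$ is a reptile.

### 6.4. The other two families

We treat the following two cases together.

- **(I)** $T=T(a,b;e,e)$, where $a,b$ are coprime integers and $L$ is odd.
- **(II)** $T=T(1,2;1,d)$, with $d$ as in Theorem 3.

In both cases $c=e$, the number $L=2m+1$ is odd, $\gcd(a,L)=\gcd(c,L)=1$, and $1\in\mathbb Zd+\mathbb ZL$. Choose a positive multiple $n$ of $L$ with $nd\in L\mathbb Z$. In case (I), take $n=L$.

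Let $\mathcal M$ be the submonoid generated by $X=X^1$, $u$ and $v$. By (C1) and (C2), $u^L$ and $v^n$ are central in $\mathcal M$. Inverting $u^L$ produces a group $G$. Two elements of $\mathcal M$ are equal in $G$ exactly when they become equal in $\mathcal M$ after multiplication by some power of $u^L$.

**An additional relation.** We have $mc=a+L(c-1)/2$, and $c$ is odd. So a single row of $c$ tiles is a trapezoid with bases $mc$ and $(m+1)c$.

Reflect this row in the bisector of its angle $\alpha$. Its bases become parallel to $u$, and its leg $c$ becomes horizontal. Its other leg stays parallel to $v$, because $c=e$. This region and its half-turn give
$$u^{m+1}\to X^cu^mv,\qquad vu^mX^c\to u^{m+1}.$$
The second arrow yields
$$X^cu^mv\,u^L\approx X^cu^m(vu^mX^c)X^{-c}u^{m+1}\to X^cu^LX^{-c}u^{m+1}\approx u^{m+1}u^L.$$
Combining this with the first arrow, we get
$$u^{m+1}u^L\approx X^cu^mv\,u^L.\tag{5}$$

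**The group $\overline G=G/\langle u^L,v^n\rangle$ is finite.** In $\overline G$ put $x=X^a$ and $z=u^{m+1}$. These elements generate $\overline G$, and
$$x^L=z^L=1,\qquad X^c=x^{-2},\qquad u=z^2,\qquad u^m=z^{-1}.$$
Relations (C1) and (5) become
$$v=xz^2x=zx^2z.\tag{6}$$

*Case (I).* Put $y=v^m$, so that $y^L=1$ and $y^2=v^{-1}$. Reflection in a vertical line exchanges $u$ with $v$ and $X$ with $X^{-1}$, and it preserves $\approx$. The mirror image of (5) gives $y^{-1}=x^2yz^2$. Together with (6), this shows that
$$pq^2p=r^{-2}\quad\text{for every permutation }(p,q,r)\text{ of }(x,y,z).$$
Thus $(pq)(qp)=r^{-2}=(qp)(pq)$, and so $pq$ commutes with $r^2$. Since $r$ has odd order, $pq$ commutes with $r$.

It follows that $xyz$ commutes with $x$ and $z$, and hence is central. Likewise $xzy$ commutes with $x$ and $y$, hence also with $z$, and is central. Modulo the centre we therefore have $yz=x^{-1}=zy$. So $\overline G$ is nilpotent. A nilpotent group generated by finitely many elements of finite order is finite.

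*Case (II).* Here $x^3=1$. Put $p_i=x^{-i}(xz)x^i$ for $i\in\mathbb Z/3\mathbb Z$. By (6), $p_0p_1=p_1p_0=v$.

Conjugating by $x$ shows that the three $p_i$ commute and that each $p_ip_{i+1}$ has finite order. Hence each $p_i^2$ has finite order, and the $p_i$ generate a finite abelian group. This subgroup is normal, and the quotient is generated by $x$. So $\overline G$ is finite.

**From the group to a tiling.** In both cases $G$ is finite modulo its centre. By Schur's theorem, the commutator subgroup of such a group is finite.

The central element $u^{-n}v^n$ lies in the commutator subgroup, by (C1) and $X^n=1$. Hence $u^N=v^N$ in $G$ for some positive multiple $N$ of $n$. Back in $\mathcal M$, this says that $u^{K+N}\approx u^Kv^N$ for some positive multiple $K$ of $N$. Iterating gives
$$u^{K+j}\approx u^Kv^j\quad\text{for every positive multiple }j\text{ of }N.\tag{7}$$

It remains to remove the factor $u^K$. By (C1) and the centrality of $v^n$, we have $v^n\approx wu$, where $w=X^av^{n-1}X^a$. Centrality then gives $v^{nK}\approx w^Ku^K$. Using (7) twice,
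$$u^{K+nK}\approx u^Kv^{nK}\approx v^{nK}u^K\approx w^Ku^{2K}\approx w^Ku^Kv^K\approx v^{nK+K}.$$
Thus $u^M\approx v^M$ for $M=(n+1)K$, which is a multiple of $L$.

Take $\lambda=kM$ with $k$ large, and cut $\lambda T$ into $k$ layers of $M$ rows. Their lower edges are multiples of $L$ and are longer than $\lambda a$. By (C3), every layer can be tiled. Hence $T$ is a reptile in both cases.

## 7. Proofs of the theorems

**Theorem 3** is Section 6.3 together with case (II) of Section 6.4.

**Theorem 2** follows from Lemma 1, Proposition 4 and Theorem 3.

**Theorem 1.** The listed trapezoids are reptiles by Section 6.3 and case (I) of Section 6.4. Conversely, let $T$ be an isosceles reptile.

If $\alpha\ne\pi/3$, then $T\in\mathcal F$ by Lemma 1 and Proposition 4. So $T$ is of the second listed type.

If $\alpha=\pi/3$, Proposition 5 shows that $a/b=p/q$ in lowest terms, where either $p+q$ is odd or $(p,q)=(1,3)$. The first alternative is the first listed type. The second is $T(1,3;2,2)$, which is of the second type. ∎
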